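\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\oU}{\overline U}
\newcommand{\ou}{\overline u}
\newcommand{\ov}{\overline v}
\newcommand{\tU}{\widetilde U}
\newcommand{\tu}{\widetilde u}
\newcommand{\tv}{\widetilde v}
\newcommand{\hU}{\widehat U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Navier--Stokes--Korteweg equations]{A short proof of the time-asymptotic stability of the composite wave for the one-dimensional Navier--Stokes--Korteweg system}
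\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Kim proved that the composition of a weak rarefaction wave and a weak viscous-dispersive shock is time-asymptotically stable, up to a shift, for the barotropic Navier--Stokes--Korteweg system. We give a short, self-contained proof. The method of $a$-contraction with shift is applied only to the entropy of the Euler equations. Viscosity and capillarity are frozen at a constant state, so that no augmented system is needed and one linear estimate controls all derivatives. The rarefaction wave is smoothed by a one-sided convolution, which reduces the wave interactions to one elementary bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the theory of capillarity that goes back to van der Waals and Korteweg, the stress in a fluid depends on the derivatives of its density. Dunn and Serrin \cite{DS85} gave this theory its modern form. In one dimension and in Lagrangian mass coordinates, the resulting barotropic Navier--Stokes--Korteweg (NSK) system for $U=(v,u)$ reads
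\begin{equation}\label{NSK}
v_t-u_x=0,\qquad u_t+p(v)_x=\Sigma[U]_x,\qquad t>0,\quad x\in\R,
\end{equation}
where
\[
\Sigma[U]:=\nu(v)u_x-k(v)v_{xx}-\frac12k'(v)v_x^2,\qquad \nu(v):=\frac{\mu(v)}{v},\qquad k(v):=\frac{\kappa(v)}{v^5}.
\]
The unknowns are the specific volume $v>0$ and the velocity $u$. The pressure is $p(v)=v^{-\gamma}$ with $\gamma>1$, and the viscosity $\mu$ and capillarity $\kappa$ are smooth positive functions. The initial datum $U_0=(v_0,u_0)$ tends to $U_\pm=(v_\pm,u_\pm)$ as $x\to\pm\infty$. We set
\[
\cH:=H^2(\R)\times H^1(\R).
\]
A solution on $[0,T]$ is always understood to satisfy $U-U_0\in C([0,T];\cH)$ and $U_x\in L^2(0,T;\cH)$.

We consider end states that the Euler equations join by a 1-rarefaction and a 2-shock, through an intermediate state $U_m=(v_m,u_m)$. With $\lambda_1(v):=-\sqrt{-p'(v)}$, the condition $U_-\in R_1(U_m)$ means that $v_-<v_m$ and $u_-=u_m-\int_{v_m}^{v_-}\lambda_1$. The rarefaction wave $U^r(x/t)$ is then given by
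\[
v^r(s)=\begin{cases}v_-,& s\le\lambda_1(v_-),\\ \lambda_1^{-1}(s),&\lambda_1(v_-)\le s\le\lambda_1(v_m),\\ v_m,& s\ge\lambda_1(v_m),\end{cases}
\qquad u^r(s)=u_m-\int_{v_m}^{v^r(s)}\lambda_1(v)\,dv .
\]
The condition $U_m\in S_2(U_+)$ means that
\[
v_m<v_+,\qquad u_m=u_++\sigma(v_+-v_m),\qquad \sigma:=\sqrt{\frac{p(v_m)-p(v_+)}{v_+-v_m}} .
\]
The viscous-dispersive shock is the traveling wave $U^S(\xi)$, $\xi=x-\sigma t$, of \eqref{NSK} that goes from $U_m$ at $-\infty$ to $U_+$ at $+\infty$, with derivatives vanishing at infinity. As in \cite{HK25}, it is normalized by $v^S(0)=(v_m+v_+)/2$.

\subsection{Related works}
For the Navier--Stokes equations, Matsumura and Nishihara proved the stability of viscous shocks \cite{MN85} and of rarefaction waves \cite{MN86}; see also Goodman \cite{G86}. The composition of the two waves was treated much later by Kang, Vasseur and Wang \cite{KVW23}, using the method of $a$-contraction with shift of Kang and Vasseur \cite{KV16,KV21}. Han, Kang and Lee \cite{HKL24} explain how to apply this method without the effective velocity. Meng \cite{M25} extended it to general systems, and Kwon, Meng and Vasseur \cite{KMV26} give a streamlined account for a single shock. That account assumes a positive definite viscosity matrix and has no dispersion, so it does not cover \eqref{NSK}.

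For the NSK system, single waves were studied in \cite{C12,CHZ15,HKKL24}. The composite wave is due to Han and Kim \cite{HK25}, who recently treated heat-conducting fluids as well \cite{HK26}. Both of their proofs add an auxiliary unknown for $v_x$. Both construct the smooth rarefaction from the Burgers equation, estimate four of its derivatives and its interaction with the shock, and take the fine properties of the shock profile from a separate paper.

\subsection{Main Theorem}
Our purpose is to prove the theorem of \cite{HK25} without these tools.

\begin{theorem}\label{thm:main}
Given $U_+\in(0,\infty)\times\R$, there are $\delta_0,\e_0>0$ with the following property. Let $U_m\in S_2(U_+)$ and $U_-\in R_1(U_m)$ satisfy $|U_+-U_m|+|U_m-U_-|<\delta_0$, and suppose that
\begin{equation}\label{data}
\sum_\pm\|U_0-U_\pm\|_{L^2(\R_\pm)}+\|v_{0x}\|_{H^1(\R)}+\|u_{0x}\|_{L^2(\R)}<\e_0 .
\end{equation}
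Then \eqref{NSK} has a unique global solution $U$. There is a Lipschitz function $X\in C^1([0,\infty))$ with $X(0)=0$ for which the composite wave
\[
U^c(t,x):=U^r(x/t)+U^S(x-\sigma t-X(t))-U_m
\]
satisfies $U-U^c\in C((0,\infty);H^1(\R))$ and
\begin{equation}\label{limit}
\lim_{t\to\infty}\Big(\|(v-v^c)(t)\|_{W^{1,\infty}(\R)}+\|(u-u^c)(t)\|_{L^\infty(\R)}+|\dot X(t)|\Big)=0 .
\end{equation}
Moreover, if $\oU$ is obtained from $U^c$ by smoothing the rarefaction wave as in \eqref{UR}, then
\begin{equation}\label{regularity}
U-\oU\in C([0,\infty);\cH)\cap L^\infty(0,\infty;\cH),\qquad (U-\oU)_x\in L^2(0,\infty;\cH).
\end{equation}
\end{theorem}

\begin{remark}
(1) The hypotheses and the limit \eqref{limit} are those of \cite[Theorem 1.1]{HK25}. In particular, the two wave strengths are unrelated, and $\e_0$ does not depend on them.

\noindent(2) In \cite{HK25} the regularity is printed with the unsmoothed wave, and with the velocity perturbation itself in $L^2(0,\infty;H^2)$. Appendix \ref{app} shows that this wording cannot be taken literally. The form \eqref{regularity}, with a smoothed rarefaction, is what the estimates of \cite{HK25} give and what the same authors state in \cite{HK26}.

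\noindent(3) The proof uses only that $p$ is smooth with $p'<0<p''$.
\end{remark}

We keep the framework of \cite{KV21,KVW23,HKKL24}: a weighted relative entropy, a shift and a Poincar\'e-type inequality. The simplification has three sources.

First, we freeze the coefficients of $\Sigma$ at $v_+$. The linear Korteweg system smooths both unknowns, a fact known from the work of Danchin and Desjardins \cite{DD01}. The nonlinear part of $\Sigma$ is therefore a small source term, even at top order, and its structure plays no role. This removes the augmented system. It also replaces the three nonlinear high-order estimates of \cite[Section 5 and Appendices B--D]{HK25} by one constant-coefficient lemma, which gives local existence and the decay as well.

Second, we convolve the exact rarefaction wave with a one-sided kernel. The bounds on its derivatives then follow from Young's inequality, and the residual of the composite wave vanishes on $x\ge0$. On $x\le0$ the shock is already negligible, so the viscous and capillary terms of the two waves can be bounded separately, with no cancellation between them.

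Third, the variation of our weight is a fixed multiple of the shock strength, instead of its square root as in \cite{HKKL24,HK25}. This scaling is used in \cite{KMV26,M25}; compare \cite{G86,GKV20}. Taking for $\dot X$ a multiple of the mean of the velocity perturbation across the shock, we reduce the estimate near the shock to one quadratic form with numerical coefficients, namely \eqref{form}.

Section \ref{sec:prelim} constructs the waves and introduces the linear system. Section \ref{sec:apriori} states the a priori estimate and derives Theorem \ref{thm:main} from it. Sections \ref{sec:entropy} and \ref{sec:high} prove its zeroth-order and high-order parts. No result of the papers cited above is used in the proof.

\section{Preliminaries}\label{sec:prelim}

We use the constants
\[
\sigma_+:=\sqrt{-p'(v_+)},\qquad \nu_+:=\nu(v_+),\qquad k_+:=k(v_+),\qquad \alpha:=\frac{p''(v_+)}{2\sigma_+},\qquad M:=\frac{\alpha}{\sigma_+}.
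\]
The shock strength is $\delta_S:=v_+-v_m$, and the total strength $\delta:=v_+-v_-$ is always assumed small. Thus $\delta_S\le\delta<\delta_0$ and $\sigma=\sigma_++O(\delta_S)$. All errors produced by the waves will be measured by
\begin{equation}\label{theta}
\theta(t):=\min\{\delta,1/t\},\qquad \int_0^\infty\theta^2\,dt\le\int_0^\infty\theta^{4/3}\,dt=4\delta^{1/3}.
\end{equation}
The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $v_+,p,\mu,\kappa$ and the kernel $\rho$ fixed below. We write $\|\cdot\|$ for the norm of $L^2(\R)$. Unmarked integrals are over $x\in\R$.

\subsection{Rarefaction wave and its mollification}
Fix $\rho\in C_c^\infty((-1,0))$ with $\rho\ge0$ and $\int\rho=1$, and define
\begin{equation}\label{UR}
U^R(t,x):=\int_x^{x+1}\rho(x-y)\,U^r(y/t)\,dy .
\end{equation}
Since $\lambda_1<0$, we have $U^R=U_m$ for $x\ge0$. The formula $U^R_x=\int_\R\rho(x-st)(U^r)'(s)\,ds$ then shows that $U^R$ extends smoothly to $t=0$.

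\begin{lemma}\label{lem:rare}
The function $U^R=(v^R,u^R)$ has the following properties.
\begin{enumerate}
\item $v^R_x\ge0$, $u^R_x\ge0$ and $\|U^R_x\|_{L^1}\le C\delta$.
\item $\|U^R_x\|_{W^{2,\infty}}+\|U^R_{xx}\|_{W^{1,1}}\le C\theta$.
\item $v^R_t=u^R_x$ and $|u^R_t+p(v^R)_x|\le C\theta\,v^R_x$.
\item $\|U^R(t)-U^r(\cdot/t)\|_{W^{1,\infty}}\le C/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(U^r)'$ has nonnegative components. It is smooth inside the fan, vanishes outside, and has two bounded jumps. Hence $Z:=\pa_x[U^r(x/t)]$ has $L^1$ norm at most $C\delta$, while its supremum and its total variation are at most $C/t$. Young's inequality for $U^R_x=\rho*Z$ and its derivatives gives (1) and (2).

The oscillation of $U^r(\cdot/t)$ on $[x,x+1]$ is at most $C\theta$, and $U^R(t,x)$ is an average of its values there. Together with the bounds on $Z$ and $U^R_x$, this gives (4). Finally, $U^r(x/t)$ solves the Euler equations. Convolving them with $\rho$ yields $v^R_t=u^R_x$ and
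\[
u^R_t+p(v^R)_x=\int_x^{x+1}\rho(x-y)\big(p'(v^R(t,x))-p'(v^r(y/t))\big)\,\pa_y[v^r(y/t)]\,dy .
\]
The same oscillation bound now gives (3).
\end{proof}

\subsection{Viscous-dispersive shock wave}
We construct the profile by a trapping argument, of the kind familiar for Fisher--KPP and KdV--Burgers fronts (see \cite{BS85} for the latter). It also gives the sharp bound on the slope that we need.

\begin{lemma}\label{lem:shock}
For small $\delta_S$, the profile $U^S$ exists and is unique. It satisfies $v_m<v^S<v_+$, $u^S_\xi=-\sigma v^S_\xi$, and
\begin{gather}
v^S_\xi=\big(1+O(\delta_S)\big)\frac{\alpha}{\nu_+}(v^S-v_m)(v_+-v^S),\label{slope}\\
|v^S_{\xi\xi}|+|v^S_{\xi\xi\xi}|\le Cv^S_\xi,\qquad 0<v^S_\xi\le C\delta_S^2e^{-\delta_S|\xi|/C}.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
After one integration, the profile equations become $u=u_m-\sigma(v-v_m)$ and
\begin{equation}\label{ode}
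k(v)v_{\xi\xi}+\tfrac12k'(v)v_\xi^2+\sigma\nu(v)v_\xi=h(v):=p(v_m)-p(v)-\sigma^2(v-v_m).
\end{equation}
The function $h$ vanishes at $v_m$ and $v_+$, and $h''=-p''<0$. Therefore $h'(v_m)>0$, $h<0$ on $(0,v_m)$, and
\begin{equation}\label{h}
h(v)=\big(1+O(\delta_S)\big)\sigma_+\alpha\,(v-v_m)(v_+-v),\qquad |h'(v)|\le C\delta_S\qquad\text{on }[v_m,v_+].
\end{equation}
In the $(v,v_\xi)$-plane, $(v_m,0)$ is a saddle. Its positive eigenvalue $\ell$ solves $k(v_m)\ell^2+\sigma\nu(v_m)\ell=h'(v_m)$, so $\ell=O(\delta_S)$. Any profile lies on the unstable manifold. The branch that enters $\{v<v_m,\ v_\xi<0\}$ stays there, because $v_{\xi\xi}<0$ whenever $v<v_m$ and $v_\xi=0$. This leaves one branch, which proves uniqueness.

On that branch, set $q:=v_\xi/h(v)$ as long as $v_m<v<v_+$. Then
\[
q(-\infty)=\frac{\ell}{h'(v_m)}=\frac1{k(v_m)\ell+\sigma\nu(v_m)}=\frac{1+O(\delta_S)}{\sigma_+\nu_+}.
\]
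Dividing \eqref{ode} by $h$, we find that, whenever $0\le\sigma_+\nu_+q\le2$,
\[
kq_\xi=1-\sigma\nu q-\big(kh'+\tfrac12k'h\big)q^2=1-\sigma_+\nu_+q+O(\delta_S).
\]
So for a large fixed $A$ and $A\delta_S\le1/2$, the function $q$ starts in the interval $|\sigma_+\nu_+q-1|<A\delta_S$ and cannot leave it. Since $v_\xi=qh(v)$, the solution increases to $v_+$ without reaching it at a finite $\xi$. This proves existence, and \eqref{h} gives \eqref{slope}.

As $h(v)\le Cv_\xi$, the first bound in \eqref{tail} follows from \eqref{ode} and its derivative. For the second, let $\beta:=\log\frac{v-v_m}{v_+-v}$. Then $\beta(0)=0$, and $\beta_\xi\ge\delta_S/C$ by \eqref{slope}. It remains to note that $(v-v_m)(v_+-v)\le\delta_S^2e^{-|\beta|}$.
\end{proof}

For any translate of the profile, $\delta_S^{-1}v^S_x\,dx$ is a probability measure. We denote its mean by
\[
\av f:=\frac1{\delta_S}\int f\,v^S_x .
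\]
The next lemma is the Poincar\'e-type inequality of \cite[Lemma 2.9]{KV21}, written in the variable $x$.

\begin{lemma}\label{lem:poincare}
For $f\in H^1(\R)$, we have $2\alpha\delta_S\big(\av{f^2}-\av f^2\big)\le(1+C\delta_S)\,\nu_+\|f_x\|^2$.
\end{lemma}

\begin{proof}
Write $f(x)=F(y)$ with $y=(v^S-v_m)/\delta_S\in(0,1)$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\av{f^2}-\av f^2&=\iint_{y_1<y_2}\big(F(y_2)-F(y_1)\big)^2dy_1dy_2\le\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}|F'|^2\,dy\,dy_1dy_2\\
&=\frac12\int_0^1y(1-y)|F'|^2\,dy=\frac1{2\delta_S}\int\frac{(v^S-v_m)(v_+-v^S)}{v^S_x}\,f_x^2 .
\end{align*}
Now apply \eqref{slope}.
\end{proof}

\subsection{Composition of the two waves}
Let $X$ be a $C^1$ function with $X(0)=0$. From now on $U^S$ is evaluated at $x-\sigma t-X(t)$, also in the mean $\av\cdot$, and
\[
\oU=(\ov,\ou):=U^R+U^S-U_m .
\]
The map $t\mapsto\oU(t)-\oU(0)$ is continuous into $H^3(\R)$. Lemmas \ref{lem:rare} and \ref{lem:shock} give
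\begin{equation}\label{barU}
|\oU_x|+|\oU_{xx}|+|\oU_{xxx}|\le C(v^S_x+\theta),\qquad \|\ov-v_+\|_{L^\infty}+\|\oU_x\|_{H^2}\le C\delta .
\end{equation}
The composite wave solves
\begin{equation}\label{eq:bar}
\ov_t-\ou_x=-\dot Xv^S_x,\qquad \ou_t+p(\ov)_x=\Sigma[\oU]_x-\dot Xu^S_x+\cR,
\end{equation}
with the residual
\[
\cR:=\big(u^R_t+p(v^R)_x\big)+\big(p'(\ov)-p'(v^R)\big)v^R_x+\big(p'(\ov)-p'(v^S)\big)v^S_x-\Sigma[\oU]_x+\Sigma[U^S]_x .
\]

\begin{lemma}\label{lem:residual}
If $|\dot X|\le\sigma/2$, then $\|\cR\|_{L^1}+\|\cR\|\le C\theta$.
\end{lemma}

\begin{proof}
For $x\ge0$ we have $U^R=U_m$ and $\oU=U^S$, so $\cR=0$. For $x\le0$ we have $x-\sigma t-X\le-\sigma t/2$, so \eqref{tail} gives
\[
v^S_x+|\ov-v^R|+\int_{-\infty}^0v^S_x\,dx\le C\delta_Se^{-\delta_St/C}\le C\theta .
\]
Moreover, $|\Sigma[V]_x|\le C(|V_x|^2+|V_{xx}|+|V_{xxx}|)$ for $V=\oU$ and for $V=U^S$. Bounding each of the five terms of $\cR$ separately, with Lemma \ref{lem:rare}, we get
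\[
|\cR|\le C\big(v^S_x+\theta|U^R_x|+|U^R_{xx}|+|U^R_{xxx}|\big)\qquad\text{for }x\le0 .
\]
The right-hand side is $O(\theta)$ in $L^1(\R_-)$ and in $L^\infty(\R_-)$, hence also in $L^2(\R_-)$.
\end{proof}

\subsection{Constant-coefficient system}
For $W=(\phi,\psi)$, let
\[
\cL W:=\big(\phi_t-\psi_x,\ \ \psi_t-\sigma_+^2\phi_x-\nu_+\psi_{xx}+k_+\phi_{xxx}\big)
\]
be the linearization of \eqref{NSK} at $U_+$. Define
\[
D:=\|W_x\|_\cH^2=\|\phi_x\|_{H^2}^2+\|\psi_x\|_{H^1}^2,\qquad E:=\|\psi_x\|^2+\sigma_+^2\|\phi_x\|^2+k_+\|\phi_{xx}\|^2 .
\]
Sources are measured in $\cK:=H^1(\R)\times L^2(\R)$. Let $\cX_T$ be the space of $W\in C([0,T];\cH)$ for which $\|W\|_{\cX_T}:=\|W\|_{L^\infty(0,T;\cH)}+\|W_x\|_{L^2(0,T;\cH)}$ is finite. The following lemma does not involve the waves, and is proved in Section \ref{sec:linear}.

\begin{lemma}\label{lem:linear}
Let $F\in L^2(0,T;\cK)$.
\begin{enumerate}
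\item If $W\in\cX_T$ and $\cL W=F$, then $E$ is absolutely continuous, $|E'|\le C(D+\|F\|_\cK^2)$, and
\[
\|W(t)\|_\cH^2+\int_0^tD\,ds\le C\Big(\|W(0)\|_\cH^2+\|W(t)\|^2+\int_0^t\big(\|\psi_x\|^2+\|F\|_\cK^2\big)ds\Big),\qquad t\le T .
\]
\item If $T\le1$ and $W_0\in\cH$, then $\cL W=F$, $W(0)=W_0$ has a unique solution in $\cX_T$, and
$\|W\|_{\cX_T}\le C\big(\|W_0\|_\cH+\|F\|_{L^2(0,T;\cK)}\big)$.
\end{enumerate}
\end{lemma}

We next estimate what is lost by freezing the coefficients. For two functions $U$ and $\tU$ with difference $W=(\phi,\psi)=U-\tU$, define $N$ and $P$ by
\begin{equation}\label{NP}
\Sigma[U]-\Sigma[\tU]=\nu_+\psi_x-k_+\phi_{xx}+N,\qquad p(v)-p(\tv)=-\sigma_+^2\phi+P .
\end{equation}

\begin{lemma}\label{lem:frozen}
Suppose that $\|v-v_+\|_{L^\infty}+\|v_x\|_{H^1}\le r\le v_+/2$, and that the same holds for $\tv$. Then
\[
\|N\|_{H^1}+\|P_x\|\le Cr\|W_x\|_\cH+C\big\|(|\phi|+|\phi_x|)\big(|\tU_x|+|\tU_{xx}|+|\tv_{xxx}|\big)\big\| .
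\]
\end{lemma}

\begin{proof}
The bound on $P_x=(p'(v)-p'(v_+))\phi_x+(p'(v)-p'(\tv))\tv_x$ is immediate. Next,
\begin{align*}
N={}&(\nu(v)-\nu_+)\psi_x-(k(v)-k_+)\phi_{xx}-\tfrac12k'(v)(v_x+\tv_x)\phi_x\\
&+(\nu(v)-\nu(\tv))\tu_x-(k(v)-k(\tv))\tv_{xx}-\tfrac12(k'(v)-k'(\tv))\tv_x^2 .
\end{align*}
Each term in the first line is a product $bf$ with $\|b\|_{L^\infty}+\|b_x\|\le Cr$ and $\|f\|_{H^1}\le\|W_x\|_\cH$. Its $H^1$ norm is therefore at most $Cr\|W_x\|_\cH$. Since $\tv_x$ is bounded, the second line and its derivative are bounded pointwise by $C(|\phi|+|\phi_x|)(|\tU_x|+|\tU_{xx}|+|\tv_{xxx}|)$.
\end{proof}

\section{A priori estimate and Proof of Theorem \ref{thm:main}}\label{sec:apriori}

\subsection{Local existence}

\begin{proposition}\label{prop:local}
There is $\e_2>0$ such that, if $U_0$ and a function $\hU=\hU(x)$ satisfy
\[
\|\widehat v-v_+\|_{L^\infty}+\|\hU_x\|_{H^2}+\|U_0-\hU\|_\cH\le\e_2,
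\]
then \eqref{NSK} has a solution on $[0,1]$ with datum $U_0$. Every solution with this datum coincides with it for small $t$.
\end{proposition}

\begin{proof}
Write \eqref{NSK} as $\cL U=(0,\cN[U]_x)$, where $\cN[U]:=\Sigma[U]-\nu_+u_x+k_+v_{xx}-p(v)-\sigma_+^2v$. Let $T\le1$ and $2\e_2\le r$, with $r$ small. For $V$ in the closed ball of radius $r$ in $\cX_T$, use Lemma \ref{lem:linear}(2) to define $\Phi(V)$ by
\[
\cL\Phi(V)=(0,\cN[\hU+V]_x)-\cL\hU,\qquad \Phi(V)|_{t=0}=U_0-\hU .
\]
For $V=0$ the source is $(\widehat u_x,\Sigma[\hU]_x-p(\widehat v)_x)$, so $\|\Phi(0)\|_{\cX_T}\le C\e_2$. For $U=\hU+V$ and $\tU=\hU+\widetilde V$, the sources differ by $(0,N_x-P_x)$. By Lemma \ref{lem:frozen}, with $W=V-\widetilde V$,
\[
\|N_x-P_x\|_{L^2(0,T;L^2)}\le Cr\|W_x\|_{L^2(0,T;\cH)}+C\|W\|_{L^\infty(0,T;\cH)}\|\tU_x\|_{L^2(0,T;\cH)}\le Cr\|W\|_{\cX_T}.
\]
We fix $r$ small and then $\e_2$ small, so that $\Phi$ is a contraction of the ball for every $T\le1$. Its fixed point for $T=1$ gives the solution. For any solution $U$ with datum $U_0$, the function $U-\hU$ lies in the ball when $T$ is small, and hence is the fixed point.
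\end{proof}

\subsection{Construction of shift}
Given a solution $U$ on $[0,T]$, we define the shift and the weight by
\begin{equation}\label{shift}
\dot X=M\av{u-\ou},\quad X(0)=0,\qquad\qquad a:=1+12M(v^S-v_m).
\end{equation}
Up to an additive constant, the right-hand side of the differential equation equals
\[
\frac M{\delta_S}\int(u-u^R)(t,x)\,v^S_\xi(x-\sigma t-X)\,dx .
\]
This is continuous in $t$ and globally Lipschitz in $X$, because $u-u^R$ is bounded and continuous and $v^S_\xi\in W^{1,1}(\R)$. Hence \eqref{shift} has a unique solution $X\in C^1([0,T])$.

\subsection{A priori estimate}
From now on, except in Section \ref{sec:linear},
\[
W=(\phi,\psi):=U-\oU,\qquad G:=\int v^S_x|W|^2 .
\]
By \eqref{shift} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Xdot}
|\dot X|\le M\|\psi\|_{L^\infty},\qquad \delta_S|\dot X|^2\le M^2G .
\end{equation}

\begin{proposition}\label{prop:apriori}
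There are $C_0\ge1$ and $\e_1\in(0,\e_2/2]$ with the following property. Let $U$ be a solution on $[0,T]$ such that $W\in\cX_T$ and
\begin{equation}\label{small}
\delta\le\e_1,\qquad \sup_{0\le t\le T}\|W(t)\|_\cH\le\e_1 .
\end{equation}
Then, for $0\le t\le T$,
\begin{equation}\label{apriori}
\|W(t)\|_\cH^2+\int_0^t\big(D+G+|E'|\big)\,ds\le C_0\big(\|W(0)\|_\cH^2+\delta^{1/3}\big).
\end{equation}
\end{proposition}

\subsection{Global existence}
At $t=0$, the function $U^R$ equals $U_-$ for $x\le-1$ and $U_m$ for $x\ge0$. With \eqref{tail}, this gives $\|\oU(0)-U_\pm\|_{L^2(\R_\pm)}\le C\sqrt\delta$. Hence \eqref{data} and \eqref{barU} imply
\[
\|W(0)\|_\cH\le C\big(\e_0+\sqrt{\delta_0}\big).
\]
In particular, $W\in\cX_T$ for every solution on $[0,T]$. Choose $\e_0$ and $\delta_0\le\e_1$ so small that the right-hand side of \eqref{apriori} is at most $\e_1^2/4$, and the bound $C\delta$ in \eqref{barU} is at most $\e_2/2$. Then Proposition \ref{prop:local} applies, with $\hU=\oU(t_0)$, at every time $t_0$ at which $\|W(t_0)\|_\cH\le\e_1$.

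It follows that a solution satisfying \eqref{small} is the only solution on $[0,T]$: otherwise we apply Proposition \ref{prop:local} at the last time up to which two solutions agree. Let $T_M$ be the supremum of the $T$ for which such a solution exists. Since $\|W(0)\|_\cH\le\e_1/2$, we have $T_M>0$, and \eqref{apriori} gives $\|W\|_\cH\le\e_1/2$ on $[0,T_M)$. If $T_M$ were finite, restarting at a time $t_0>T_M-1$ would extend $U$, and with it $X$, beyond $T_M$. By continuity, \eqref{small} would persist beyond $T_M$, a contradiction.

Thus the solution is global and unique, and \eqref{apriori} holds for all $t$. This proves \eqref{regularity}, and $X$ is Lipschitz by \eqref{Xdot}. Finally, $\oU-U^c=U^R-U^r(\cdot/t)$ has compact support in $x$. It is continuous in $H^1$ for $t>0$, because dilations act continuously on $(U^r)'\in L^2$. Therefore $U-U^c\in C((0,\infty);H^1)$.

\subsection{Time-asymptotic behavior}
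Since $E\le CD$, the estimate \eqref{apriori} shows that $E\in W^{1,1}(0,\infty)$. Hence $E(t)\to0$. The inequality $\|f\|_{L^\infty}^2\le\|f\|\|f_x\|$ and \eqref{Xdot} then give
\[
\|\phi\|_{W^{1,\infty}}^2+\|\psi\|_{L^\infty}^2+|\dot X|^2\le C\|W\|_\cH\sqrt E\longrightarrow0 .
\]
Together with Lemma \ref{lem:rare}(4), this is \eqref{limit}. To complete the proof of Theorem \ref{thm:main}, it remains to prove Proposition \ref{prop:apriori} and Lemma \ref{lem:linear}.

\section{Estimate on the weighted relative entropy}\label{sec:entropy}

We assume \eqref{small}, with $\e_1$ small enough that Lemma \ref{lem:residual} applies (see \eqref{Xdot}) and Lemma \ref{lem:frozen} applies with $\tU=\oU$ and $r=C\e_1$. The constants $C$ below do not depend on $\e_1$, $\delta_S$, $\delta$ or $T$. This section proves the following lemma.

\begin{lemma}\label{lem:L2}
If $\e_1$ is sufficiently small, then for $0\le t\le T$,
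\[
\|W(t)\|^2+\int_0^t\big(\|\psi_x\|^2+G\big)ds\le C\big(\|W(0)\|_\cH^2+\delta^{1/3}\big)+C\e_1\int_0^tD\,ds .
\]
\end{lemma}

\subsection{Relative entropy method}
Subtracting \eqref{eq:bar} from \eqref{NSK} and using \eqref{NP}, we obtain
\begin{equation}\label{pert}
\begin{aligned}
&\phi_t-\psi_x=\dot Xv^S_x,\\
&\psi_t+(p(v)-p(\ov))_x=(\nu_+\psi_x-k_+\phi_{xx}+N)_x+\dot Xu^S_x-\cR .
\end{aligned}
\end{equation}
Put $\Gamma:=D+G+\theta^2$. Since $v^S_x\le C\delta^2$, the bounds \eqref{tail} and \eqref{Xdot} give
\[
\big\|(|\phi|+|\phi_x|)(v^S_x+\theta)\big\|\le C\delta\sqrt G+\e_1\theta+C\delta\sqrt D,\qquad \|\dot XU^S_x\|_{H^1}^2\le C\delta_S^3|\dot X|^2\le C\delta^2G .
\]
Thus, by Lemma \ref{lem:frozen} and \eqref{barU},
\begin{equation}\label{errors}
\|N\|_{H^1}+\|P_x\|+\|\dot XU^S_x\|_{H^1}\le C\e_1\sqrt\Gamma .
\end{equation}
In particular, $W_t\in L^2(0,T;\cK)$, which justifies the computations below.

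For a function $f$ of $v$, write $f(v|\ov):=f(v)-f(\ov)-f'(\ov)\phi$. With $Q'=-p$, the relative entropy of the Euler equations is
\[
\eta:=\tfrac12\psi^2+Q(v|\ov),\qquad C^{-1}|W|^2\le\eta\le C|W|^2 .
\]
We have $Q(v|\ov)_t=-(p(v)-p(\ov))v_t+p'(\ov)\phi\,\ov_t$, where $v_t=\psi_x+\ou_x$ and $\ov_t=\ou_x-\dot Xv^S_x$. Adding $\psi$ times the second equation of \eqref{pert} gives
\[
\eta_t+\big((p(v)-p(\ov))\psi\big)_x=-\ou_x\,p(v|\ov)-\dot Xv^S_x\big(\sigma\psi+p'(\ov)\phi\big)+\psi(\nu_+\psi_x-k_+\phi_{xx}+N)_x-\psi\cR .
\]
We multiply by $a$ and integrate, using $a_x=12Mv^S_x$, $a_t=-(\sigma+\dot X)a_x$ and $\ou_x=u^R_x-\sigma v^S_x$. The term $-a\,u^R_x\,p(v|\ov)$ is nonpositive, and we discard it. The result is
\begin{equation}\label{identity}
\frac d{dt}\int a\eta\le\underbrace{\int v^S_xB}_{=:I_1}\ \underbrace{-\int(a\psi)_x(\nu_+\psi_x-k_+\phi_{xx}+N)}_{=:I_2}\ \underbrace{-\int a\psi\cR}_{=:I_3},
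\end{equation}
where
\[
B:=\sigma a\,p(v|\ov)-a\dot X\big(\sigma\psi+p'(\ov)\phi\big)-12M\big((\sigma+\dot X)\eta-(p(v)-p(\ov))\psi\big).
\]

\subsection{Proof of Lemma \ref{lem:L2}}
We estimate the three terms in turn.

\medskip
\noindent$\bullet$ (Estimate of $I_1$): The quantities $\sigma-\sigma_+$, $a-1$, $v-v_+$, $\ov-v_+$ and $\dot X$ are all $O(\e_1)$. By Taylor's formula,
\[
p(v|\ov)=(\sigma_+\alpha+O(\e_1))\phi^2,\quad Q(v|\ov)=\big(\tfrac12\sigma_+^2+O(\e_1)\big)\phi^2,\quad p(v)-p(\ov)=(-\sigma_+^2+O(\e_1))\phi .
\]
Set $z:=\psi+\sigma_+\phi$. To leading order, the three terms of $B$ are $\alpha(z-\psi)^2$, $\sigma_+\dot X(z-2\psi)$ and $-6M\sigma_+z^2$. Since $M\sigma_+=\alpha$ and $\dot X=M\av\psi$, we get
\begin{equation}\label{form}
B=\alpha\Big[(z-\psi)^2+\av\psi(z-2\psi)-6z^2\Big]+O(\e_1)\big(|W|^2+|\dot X|^2\big).
\end{equation}
We use $(z-\psi)^2\le\frac54\psi^2+5z^2$ and $\av\psi z\le\frac12\av\psi^2+\frac12z^2$. The mean of the square bracket is then at most
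\[
\tfrac54\av{\psi^2}-\tfrac32\av\psi^2-\tfrac12\av{z^2}=\tfrac32\big(\av{\psi^2}-\av\psi^2\big)-\tfrac14\av{\psi^2}-\tfrac12\av{z^2}.
\]
Now $I_1=\delta_S\av B$ and $\psi^2+z^2\ge C^{-1}|W|^2$. Lemma \ref{lem:poincare} and \eqref{Xdot} therefore yield
\[
I_1\le\tfrac34\nu_+\|\psi_x\|^2-C^{-1}G+C\e_1\Gamma .
\]

\noindent$\bullet$ (Estimate of $I_2$): We have $\|(a\psi)_x-\psi_x\|=\|(a-1)\psi_x+12Mv^S_x\psi\|\le C\e_1\sqrt\Gamma$. By \eqref{errors} and $\psi_x=\phi_t-\dot Xv^S_x$,
\[
I_2=-\nu_+\|\psi_x\|^2+k_+\int\psi_x\phi_{xx}+O(\e_1)\Gamma=-\nu_+\|\psi_x\|^2-\frac{k_+}2\frac d{dt}\|\phi_x\|^2+O(\e_1)\Gamma .
\]

\noindent$\bullet$ (Estimate of $I_3$): We interpolate as in \cite{MN86}. By Lemma \ref{lem:residual} and Young's inequality,
\[
|I_3|\le C\theta\|\psi\|_{L^\infty}\le C\theta\,(\e_1^2D)^{1/4}\le\e_1^2D+C\theta^{4/3}.
\]

Inserting the three bounds into \eqref{identity}, we find
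\[
\frac d{dt}\Big(\int a\eta+\frac{k_+}2\|\phi_x\|^2\Big)+\frac{\nu_+}4\|\psi_x\|^2+C^{-1}G\le C\e_1(D+G)+C\theta^{4/3}.
\]
For small $\e_1$, the term $C\e_1G$ is absorbed on the left. Integration in time and \eqref{theta} prove the lemma.\qed

\section{Estimate on the high-order perturbation}\label{sec:high}

\subsection{Proof of Lemma \ref{lem:linear}}\label{sec:linear}
Write $F=(f,g)$, and set
\[
\Lambda:=\sigma_+^2\phi_x-k_+\phi_{xxx},\qquad J:=\int\big(\sigma_+^2\psi\phi_x+k_+\psi_x\phi_{xx}\big).
\]
Then the system reads $\phi_t=\psi_x+f$, $\psi_t=\Lambda+\nu_+\psi_{xx}+g$. By Plancherel's theorem, $\|\Lambda\|$ is equivalent to $\|\phi_x\|_{H^2}$. We test the second equation with $\psi$, $-\psi_{xx}$ and $-\Lambda$, and use the first equation. This gives
\begin{align}
\frac12\frac d{dt}\big(\|\psi\|^2+\sigma_+^2\|\phi\|^2+k_+\|\phi_x\|^2\big)+\nu_+\|\psi_x\|^2&=\int\big(f(\sigma_+^2\phi-k_+\phi_{xx})+g\psi\big),\label{lin0}\\
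\frac12E'+\nu_+\|\psi_{xx}\|^2&=\int(f_x\Lambda-g\psi_{xx}),\label{lin1}
\end{align}
and
\begin{equation}\label{lin2}
-J'+\|\Lambda\|^2=\int\big(\sigma_+^2\psi_x(\psi_x+f)+k_+\psi_{xx}(\psi_{xx}+f_x)-(\nu_+\psi_{xx}+g)\Lambda\big).
\end{equation}
To justify these identities for $W\in\cX_T$, project onto the frequencies in $[-n,n]$, an operation that commutes with $\cL$. Then let $n\to\infty$ in the time-integrated identities.

The assertion about $E'$ follows from \eqref{lin1}. Next, there is a constant $C_1$ such that $|J|\le\|\psi\|^2+C_1E$ and the right-hand side of \eqref{lin2} is at most
\[
\tfrac12\|\Lambda\|^2+C_1\big(\|\psi_x\|^2+\|\psi_{xx}\|^2+\|F\|_\cK^2\big).
\]
Fix $A$ with $\min\{A,A\nu_+\}\ge C_1+1$, and add $2A$ times \eqref{lin1} to \eqref{lin2}. Since
\[
2A\int(f_x\Lambda-g\psi_{xx})\le\tfrac14\|\Lambda\|^2+A\nu_+\|\psi_{xx}\|^2+C\|F\|_\cK^2,
\]
we obtain
\[
(AE-J)'+\tfrac14\|\Lambda\|^2+\|\psi_{xx}\|^2\le C\big(\|\psi_x\|^2+\|F\|_\cK^2\big).
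\]
As $E-\|\psi\|^2\le AE-J\le C\|W\|_\cH^2$, integration in time proves (1).

For $T\le1$, the time integral of the right-hand side of \eqref{lin0} is at most $C\|F\|_{L^2(0,T;\cK)}\|W\|_{\cX_T}$. Together with (1), this gives the estimate in (2), and hence uniqueness. If $W_0$ and $F$ are projected onto the frequencies in $[-n,n]$, the problem becomes a linear ordinary differential equation in $L^2$ with a bounded generator. By the estimate, its solutions form a Cauchy sequence in $\cX_T$, and the limit is the required solution.\qed

\subsection{Proof of Proposition \ref{prop:apriori}}
By \eqref{NP}, the system \eqref{pert} is
\[
\cL W=F:=\dot XU^S_x+(0,\,N_x-P_x-\cR).
\]
Lemma \ref{lem:residual} and \eqref{errors} give $\|F\|_\cK^2\le C\e_1^2(D+G)+C\theta^2$. We insert this bound and Lemma \ref{lem:L2} into Lemma \ref{lem:linear}(1). Using \eqref{theta}, we get
\[
\|W(t)\|_\cH^2+\int_0^t\big(D+G+|E'|\big)ds\le C\big(\|W(0)\|_\cH^2+\delta^{1/3}\big)+C\e_1\int_0^t(D+G)\,ds .
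\]
Choosing $\e_1$ with $C\e_1\le1/2$ gives \eqref{apriori}. This completes the proof of Proposition \ref{prop:apriori}, and hence of Theorem \ref{thm:main}.\qed

\appendix

\section{On the form of the regularity statement}\label{app}

This appendix explains the formulation \eqref{regularity}. It is not used in the proof.

\medskip
\noindent$\bullet$ (The rarefaction must be smoothed): The derivative of $v^r(\cdot/t)$ jumps at the edges of the fan, whereas $v(t)$ and $v^S$ belong to $H^2_{\rm loc}$. So $(v-v^c)(t)\notin H^2$ for every $t>0$. In the same way, $(u-u^c)(t)\notin H^2$ for almost every $t$.

\medskip
\noindent$\bullet$ (Only derivatives are square integrable in time): Any datum satisfying \eqref{data} can be modified far to the right so that \eqref{data} still holds and $u_0=u_++x^{-3/4}$ for large $x$. Fix such a datum, and let constants depend on it and on the waves. Take a nonzero $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$, and put $I(t):=\int\chi(x/L)\psi$ for large $L$.

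In the region $L\le x\le2L$, $t\le L^{2/3}$, we have $\cR=0$, and $U^S-U_+$ and $U^S_x$ are exponentially small in $L$. Thus $I(0)\ge L^{1/4}/C$. Since $W$ is bounded in $\cH$, \eqref{pert} gives $|I'|\le CL^{-1/2}$. Hence $I(t)\ge L^{1/4}/C$, and so $\|\psi(t)\|_{L^2(L,2L)}^2\ge L^{-1/2}/C$, for $t\le L^{2/3}$. The time integral is at least $L^{1/6}/C$, and therefore $\psi\notin L^2(0,\infty;L^2)$. The same follows for $u-u^c$ with any Lipschitz shift, since it is exponentially close to $\psi$ in this region.

\medskip
\noindent$\bullet$ (The choice of smoothing is immaterial): Let $d$ be the difference between $U^R$ and the approximation of \cite{MN86} used in \cite{HK25}. Then $d\in C([0,\infty);H^2)$. As $t\to\infty$, we have $\|d_{xx}\|_{L^1}+\|d_{xx}\|=O(1/t)$ by \cite{MN86} and Lemma \ref{lem:rare}, and $\|d\|_{L^\infty}=O(t^{-1}\log t)$ by the method of characteristics. Since $\|d_x\|^2\le\|d\|_{L^\infty}\|d_{xx}\|_{L^1}$, we get $d_x\in L^2(0,\infty;H^1)$. So the continuity in $\cH$ and the property $(u-\ou)_x\in L^2(0,\infty;H^1)$ hold for that approximation too.

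\end{document}
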